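\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lp}[1]{\mathbf{L}^{#1}}
\newcommand{\Ck}[1]{\mathbf{C}^{#1}}
\newcommand{\Wp}[2]{\mathbf{W}^{#1,#2}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tv}{TV}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{A Short Proof of the Well Posedness\\ of Non-Local Models for Pedestrian Traffic}
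\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short, self-contained proof of the existence, uniqueness
  and stability theorems of Colombo, Garavello and L\'ecureux-Mercier
  for non-local crowd models. Solutions are obtained by iterating an
  explicit formula: an Euler step, followed by the convolution with an
  exponential kernel. The positivity of one linear operator gives the
  bounds on the density, the entropy inequalities and the total
  variation estimate. No fixed point theorem, parabolic equation, space
  grid or well posedness result for conservation laws is used. The
  constants in the total variation estimate do not depend on the
  dimension.

  \medskip

  \noindent\textit{2020 Mathematics Subject Classification:} 35L65, 90B20.

  \medskip

  \noindent\textit{Keywords:} Crowd Dynamics, Non-Local Conservation
  Laws, Entropy Solutions, Total Variation Estimates.
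\end{abstract}

\section{Introduction}
\label{sec:I}

Macroscopic models treat a crowd as a continuum with a density
$\rho=\rho(t,x)$, whose integral is constant in time. Colombo,
Garavello and L\'ecureux-Mercier~\cite{CGL} proposed to describe its
motion through the Cauchy problem
\begin{equation}
  \label{eq:main}
  \left\{
    \begin{array}{l}
      \partial_t\rho+\dv\left(\rho\,v(\rho)\left(\nu(x)+\I(\rho)\right)\right)=0\,,
      \\
      \rho(0,x)=\rho_0(x)\,,
    \end{array}
  \right.
  \qquad x\in\R^N .
\end{equation}
Here $v$ is the walking speed, which vanishes at the maximal density
$R$, and $\nu$ is the preferred direction. The non-local operator $\I$
corrects this direction in response to the surrounding crowd. For
instance, pedestrians who steer away from congested regions are
modeled by
$\I(\rho)=-\varepsilon\,\nabla(\rho*\eta)\big/\sqrt{1+|\nabla(\rho*\eta)|^2}$,
with $\eta$ a mollifier.

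The main result of~\cite{CGL} states that each integrable $\BV$ datum
with values in $[0,R]$ yields a unique global entropy solution, whose
total variation is explicitly bounded. A companion theorem gives the
stability with respect to $\rho_0$, $v$, $\nu$ and $\I$. Our purpose is
to prove both by elementary means. Setting $q(\rho)=\rho\,v(\rho)$, the
difficulty is that $q$ is nonlinear, so that shocks may form, while the
direction depends both on $x$ and on the solution. Three methods have
been used for equations of this type.

In~\cite{CGL} the non-local term is frozen, which leads to
\[
  \partial_t\rho+\dv\left(q(\rho)\left(\nu+\I(r)\right)\right)=0
\]
for a given $r$. This equation is solved by Kru\v{z}kov's
theorem~\cite{Kruzkov}. The map $r\mapsto\rho$ is shown to be a
contraction for short times, and the solution is then continued. Most
of the work lies in the total variation and stability estimates for
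general balance laws, which are taken from~\cite{CMR,LM}.

A second method is the convergence of finite volume schemes,
see~\cite{BBKT} in one space dimension and~\cite{ACG,BF} in two. There,
the total variation is estimated cell by cell, and the non-local term
has to be discretized with enough accuracy.

The work closest to ours is that of Chodron de Courcel~\cite{Chodron},
who considers in any dimension the vanishing viscosity limit of
\[
  \partial_t u+\dv\left(f(u)\,K*u\right)=\varepsilon\,\Delta u\,,
\]
for kernels $K$ rougher than those allowed below. The viscous problem
is solved by a fixed point argument and a continuation criterion, and
the computations on its solutions rely on parabolic regularity.

We replace these constructions with the explicit recursion
\begin{equation}
  \label{eq:scheme}
  u^{n+1}=G*\Big(u^n-h\,\dv\big(q(u^n)\,(\nu+\I(u^n))\big)\Big)\,,
  \qquad
  G(x)=\mathrm{const}\cdot e^{-|x|/(ch)}\,,
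\end{equation}
where $h$ is the time step and $c$ bounds the wave speeds. Since
$ch\,|\nabla G|=G$, the linear operator
$g\mapsto G*\left(g-h\dv(b\,g)\right)$ preserves positivity and mass
for \emph{every} measurable field $b$ with $|b|\le c$. Applying it to
$g=u^n-k$, with $k$ constant, we get the entropy inequalities and the
bounds $0\le u^{n+1}\le R$. Applying it to $g=\nabla u^n$, we get the
total variation estimate. The iterates are defined for all $n$, so
there is nothing to solve and nothing to continue.

To our knowledge, this use of~\eqref{eq:scheme} is new, but several
ingredients are not. The recursion is a grid-free relative of the
Lax--Friedrichs scheme~\cite{Lax}, and the passage from monotonicity to
entropy inequalities follows Crandall and Majda~\cite{CM}. Other
monotone approximations by integral operators appear
in~\cite{CKR,DHL,ST}. Our total variation estimate is the discrete
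counterpart of the usual computation on viscous solutions, as found
in~\cite{Chodron}. Uniqueness and stability come from Kru\v{z}kov's
doubling of variables, with one integration by parts against the $\BV$
solution. This argument is known, see~\cite{BP,KR} and, for non-local
equations, \cite{BBKT,Chodron}. We write it out in full.

The theorems are stated in Section~\ref{sec:AR}.
Section~\ref{sec:S} presents the scheme and its properties. All proofs
are in Section~\ref{sec:TD}.

\section{Analytical Results}
\label{sec:AR}

Throughout, $N\ge1$ and $\R^+=[0,+\infty[$. Vectors carry the Euclidean
norm and matrices the operator norm. We write $\norm{\cdot}_p$ for the
$\Lp{p}$ norm, and norms of $q$ are taken on $[0,R]$. Moreover,
$\tv(u)=|Du|(\R^N)$, $\sgn 0=0$ and
\[
  F(r,k)=\sgn(r-k)\left(q(r)-q(k)\right).
\]

\begin{definition}
  \label{def:sol}
  A map $\rho\in\Ck0\left([0,T];\Lp1(\R^N;[0,R])\right)$ is a
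  \emph{weak entropy solution} to~\eqref{eq:main} if, setting
  $w(t)=\nu+\I(\rho(t))$, the quantity
  \begin{align*}
    \mathcal{E}(k,\varphi)={}&
    \int_0^T\!\!\int_{\R^N}\Big[|\rho-k|\,\partial_t\varphi
    +F(\rho,k)\,w\cdot\nabla\varphi
    -\sgn(\rho-k)\,q(k)\,(\dv w)\,\varphi\Big]\dd x\dd t
    \\
    &+\int_{\R^N}|\rho_0-k|\,\varphi(0)\dd x
  \end{align*}
  is non-negative for all $k\in\R$ and
  $\varphi\in\mathbf{C}_c^\infty(\,]-\infty,T[\,\times\R^N;\R^+)$. A solution
  on $\R^+$ is a solution on $[0,T]$ for every $T>0$.
\end{definition}

This is the notion used in~\cite{CGL}. There $\varphi(T)$ need not
vanish, but that case follows on multiplying $\varphi$ by a
non-increasing cut-off in time. The assumptions are also those
of~\cite{CGL}:
\begin{description}
\item[(v)] $v\in\Ck2(\R;\R)$ is non-increasing, with $v(0)>0$ and
  $v(R)=0$ for some $R>0$.
\item[($\boldsymbol{\nu}$)] $\nu\in(\Ck2\cap\Wp1\infty)(\R^N;\R^N)$ and
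  $\dv\nu\in(\Wp11\cap\Wp1\infty)(\R^N;\R)$.
\item[(I)] $\I\in\Ck0\left(\Lp1(\R^N;[0,R]);\Ck2(\R^N;\R^N)\right)$.
  For an increasing function $C_I\colon\R^+\to\R^+$, a constant $K_I$
  and all $r,r_1,r_2\in\Lp1(\R^N;[0,R])$:
  \begin{description}
  \item[(I.1)] $\norm{\I(r)}_{\Wp1\infty}$ and $\norm{\dv\I(r)}_1$ are
    at most $C_I(\norm{r}_1)$;
  \item[(I.2)] $\norm{\nabla\dv\I(r)}_1\le C_I(\norm{r}_1)$;
  \item[(I.3)] $\norm{\I(r_1)-\I(r_2)}_\infty$ and
    $\norm{\I(r_1)-\I(r_2)}_1+\norm{\dv(\I(r_1)-\I(r_2))}_1$ are at
    most $K_I\norm{r_1-r_2}_1$.
  \end{description}
\end{description}

Note that $q(0)=q(R)=0$. Hence
$\mathcal{E}(R,\varphi)=-\mathcal{E}(0,\varphi)$, so an entropy
solution is a weak solution with datum $\rho_0$ and, by continuity,
$\rho(0)=\rho_0$. If $k\notin[0,R]$, then $\sgn(\rho-k)$ is constant
and $q(k)$ enters $\mathcal{E}$ only as a factor of
$\int\dv(w\varphi)\dd x=0$. We may therefore \emph{set $q=0$ outside
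  $[0,R]$}. Then $q$ is Lipschitz on $\R$ with constant
$\norm{q'}_\infty$.

\begin{theorem}
  \label{thm:main}
  Assume \textbf{(v)}, \textbf{($\boldsymbol{\nu}$)} and \textbf{(I)}.
  Let $\rho_0\in(\Lp1\cap\BV)(\R^N;[0,R])$ and set
  \[
    m=\norm{\rho_0}_1\,,\quad
    \kappa=\norm{q'}_\infty\left(\norm{\nabla\nu}_\infty+C_I(m)\right),\quad
    \beta=\norm{q}_\infty\left(\norm{\nabla\dv\nu}_1+C_I(m)\right).
  \]
  Then~\eqref{eq:main} has exactly one weak entropy solution
  $\rho\in\Ck0\left(\R^+;\Lp1(\R^N;[0,R])\right)$. For every $t\ge0$,
  \begin{equation}
    \label{eq:bounds}
    \norm{\rho(t)}_1=m
    \qquad\mbox{and}\qquad
    \tv(\rho(t))\le\Theta(t):=\left(\tv(\rho_0)+\beta\,t\right)e^{\kappa t}\,.
  \end{equation}
\end{theorem}

This contains~\cite[Theorem~2.3]{CGL}, where the bound is
$\left(\tv(\rho_0)+NW_N\,\beta\,t\right)e^{(2N+1)\kappa t}$ with
$W_N=\int_0^{\pi/2}\cos^N\vartheta\dd\vartheta$. Indeed, Wallis'
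identity $NW_NW_{N-1}=\pi/2$ and $W_{N-1}\le\pi/2$ give $NW_N\ge1$.

\begin{theorem}
  \label{thm:stab}
  For $i=1,2$, let $(v_i,\nu_i,\I_i,\rho_{0,i})$ be as in
  Theorem~\ref{thm:main}, with the same $R$, $C_I$ and $K_I$, and call
  $\rho_i$ the solution. Set
  \begin{align*}
    \delta={}&\norm{q_1-q_2}_{\Wp1\infty}+\norm{\nu_1-\nu_2}_\infty
    +\norm{\dv(\nu_1-\nu_2)}_1
    \\
    &+\sup_{r\in\Lp1(\R^N;[0,R])}
    \left(\norm{\I_1(r)-\I_2(r)}_\infty+\norm{\dv(\I_1(r)-\I_2(r))}_1\right).
  \end{align*}
  Then, for every $t\ge0$,
  \begin{equation}
    \label{eq:stab}
    \norm{\rho_1(t)-\rho_2(t)}_1
    \le\left(1+C(t)\right)\norm{\rho_{0,1}-\rho_{0,2}}_1+C(t)\,\delta\,.
  \end{equation}
  The function $C$ is continuous and $C(0)=0$. It depends only on
  $\tv(\rho_{0,1})$, $\norm{\rho_{0,1}}_1$, $\norm{\nu_1}_{\Wp1\infty}$,
  $\norm{\dv\nu_1}_{\Wp11}$, $\norm{q_1}_{\Wp1\infty}$,
  $\norm{q_2}_{\Wp1\infty}$, $C_I$ and $K_I$.
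\end{theorem}

This is~\cite[Theorem~2.4]{CGL}, in the form that its proof yields. In
the statement printed there, the distance between the data is
multiplied by $C(t)$ rather than by $1+C(t)$, which cannot hold at
$t=0$. The dependence on $\norm{\nabla\nu_1}_\infty$, $C_I$ and $K_I$
is present in that proof as well.

\section{The Scheme}
\label{sec:S}

Let the assumptions of Theorem~\ref{thm:main} hold. Fix
$h\in\,]0,1]$ and define
\[
  c=1+\norm{q'}_\infty\left(\norm{\nu}_\infty+C_I(m)\right),
  \qquad
  G(x)=\frac{e^{-|x|/(ch)}}{\int_{\R^N}e^{-|z|/(ch)}\dd z}\,.
\]
The kernel $G\in\Wp11$ is even and has integral $1$. In polar
coordinates one finds $\int|z|\,G\dd z=Nch$ and
$\int|z|^2G\dd z=N(N+1)c^2h^2$. For a vector field $X$ in $\Lp1$ or in
$\Lp\infty$, we write $\nabla G*X=\sum_j\partial_jG*X_j$. This equals
$G*\dv X$ whenever $\dv X\in\Lp1$.

\begin{lemma}
  \label{lem:P}
  Let $b\colon\R^N\to\R^N$ be measurable, with $|b|\le c$. For $g$ in
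  $\Lp1$ or in $\Lp\infty$, set
  \[
    P_b\,g=G*g-h\,\nabla G*(b\,g)\,.
  \]
  Then $P_b\,g(x)=\int p(x,y)\,g(y)\dd y$, where for every $y$
  \[
    p(\cdot,y)\ge0\,,\qquad
    \int p(x,y)\dd x=1\,,\qquad
    \int|x-y|\,p(x,y)\dd x=Nch\,.
  \]
\end{lemma}

Thus $P_b$ moves the mass located at $y$ by a random jump of mean
length $Nch$. In particular, $P_b$ preserves signs and integrals.
Moreover $|P_b\,g|\le P_b|g|$ and $\norm{P_b\,g}_1\le\norm{g}_1$, also
when $P_b$ acts componentwise on a vector valued $g$. If $g\ge0$ is
integrable and $\psi$ is bounded and Lipschitz, then
\begin{equation}
  \label{eq:move}
  \int\psi\,P_b\,g\dd x\le\int\psi\,g\dd x+Nch\,\Lip(\psi)\norm{g}_1\,.
\end{equation}

We iterate on the set
$\mathcal{D}=\left\{u\in\Wp11(\R^N;[0,R])\colon\norm{u}_1=m\right\}$.

\begin{proposition}
  \label{prop:step}
  Let $u\in\mathcal{D}$, $w=\nu+\I(u)$ and
  $Su=G*\left(u-h\dv(q(u)\,w)\right)$. Then $Su\in\mathcal{D}$ and
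  $Su=P_b\,u$ for some $b$ with $|b|\le c$. Moreover,
  \begin{align}
    \label{eq:tv}
    \norm{\nabla Su}_1&\le(1+h\,\kappa)\norm{\nabla u}_1+h\,\beta\,,
    \\
    \label{eq:time}
    \norm{Su-u}_1&\le h\,(N+1)\,c\norm{\nabla u}_1
    +h\norm{q}_\infty\left(\norm{\dv\nu}_1+C_I(m)\right)
  \end{align}
  and, for every $k\in\R$,
  \begin{equation}
    \label{eq:ent}
    |Su-k|+h\sgn(Su-k)\,q(k)\;G*\dv w
    \le G*|u-k|-h\,\nabla G*\left(F(u,k)\,w\right).
  \end{equation}
\end{proposition}

Since $G*\rho_0\in\mathcal{D}$, we can define for all integers $n\ge0$
\[
  u^0=G*\rho_0\,,\qquad u^{n+1}=Su^n\,,\qquad
  \rho_h(t)=u^n\ \mbox{ for }t\in[nh,(n+1)h[\,.
\]

\begin{proposition}
  \label{prop:conv}
  Along a sequence $h\to0$, the maps $\rho_h$ converge in $\Lp1(\R^N)$,
  locally uniformly in time, to a weak entropy solution
  to~\eqref{eq:main} on $\R^+$ that satisfies~\eqref{eq:bounds}.
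\end{proposition}

\section{Technical Details}
\label{sec:TD}

Besides Gronwall's lemma and the Arzel\`a--Ascoli theorem, we use the
Kolmogorov--Riesz criterion: a bounded subset of $\Lp1(\R^N)$ is
relatively compact if $\norm{u(\cdot+z)-u}_1\to0$ as $z\to0$ and
$\int_{|x|>r}|u|\to0$ as $r\to\infty$, both uniformly on the subset. We
also recall that $\tv$ is lower semicontinuous in $\Lp1$, that it does
not increase under convolution with $G$, and that
$\norm{u(\cdot+z)-u}_1\le|z|\tv(u)$. The last fact gives
\begin{equation}
  \label{eq:moll}
  \norm{G*u-u}_1\le Nch\,\tv(u)\,.
\end{equation}

\subsection{Estimates on one step}

\begin{proof}[Proof of Lemma~\ref{lem:P}]
  Since $\nabla G(z)=-G(z)\,z/(ch|z|)$, the kernel of $P_b$ is
  \[
    p(x,y)=G(x-y)\left(1+\frac{b(y)}{c}\cdot\frac{x-y}{|x-y|}\right).
  \]
  For fixed $y$, the scalar product has modulus at most $1$ and is odd
  in $x-y$.
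\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
  We have $q(u)\,w\in\Wp11$, hence $Su\in\Wp11$ and
  $Su=G*u-h\,\nabla G*(q(u)\,w)$.

  \smallskip\noindent\textbf{Bounds and entropy inequality.}
  For $k\in\R$, let $b_k=w\,\dfrac{q(u)-q(k)}{u-k}$, with $b_k=0$ where
  $u=k$. Then $|b_k|\le c$ and
  \begin{equation}
    \label{eq:key}
    Su-k+h\,q(k)\;G*\dv w=P_{b_k}(u-k)\,.
  \end{equation}
  With $k=0$ we get $Su=P_{b_0}u$, so that $Su\ge0$ and
  $\norm{Su}_1=m$. With $k=R$ we get $Su-R=P_{b_R}(u-R)\le0$. For a
  general $k$, multiply~\eqref{eq:key} by $\sgn(Su-k)$ and bound the
  right hand side by $P_{b_k}|u-k|$. Since $b_k\,|u-k|=F(u,k)\,w$, this
  is~\eqref{eq:ent}.

  \smallskip\noindent\textbf{Estimate in $\BV$.}
  Let $b=q'(u)\,w$, so that $|b|\le c$ and
  $\partial_j(q(u)\,w)=b\,\partial_ju+q(u)\,\partial_jw$. Then
  \[
    \partial_jSu
    =P_b\,\partial_ju-h\,\nabla G*\left(q(u)\,\partial_jw\right)
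    =P_b\,\partial_ju
    -h\,G*\left(q'(u)\,\nabla u\cdot\partial_jw+q(u)\,\partial_j\dv w\right).
  \]
  The field $b$ is the same for all $j$, hence
  \[
    \norm{\nabla Su}_1\le\norm{\nabla u}_1
    +h\norm{q'}_\infty\norm{\nabla w}_\infty\norm{\nabla u}_1
    +h\norm{q}_\infty\norm{\nabla\dv w}_1\,.
  \]
  By \textbf{(I.1)} and \textbf{(I.2)}, this gives~\eqref{eq:tv}.

  \smallskip\noindent\textbf{Continuity in time.}
  The bound~\eqref{eq:time} follows from~\eqref{eq:moll}, from
  \textbf{(I.1)} and from
  $\norm{\dv(q(u)\,w)}_1\le c\norm{\nabla u}_1+\norm{q}_\infty\norm{\dv w}_1$.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Proposition~\ref{prop:conv}]
  \textbf{Compactness.}
  By~\eqref{eq:tv} and induction,
  $\norm{\nabla u^n}_1\le(1+h\kappa)^n\left(\tv(\rho_0)+nh\,\beta\right)$,
  so that $\tv(\rho_h(t))\le\Theta(t)$. Next, $u^n$ is obtained from
  $\rho_0$ through $n+1$ operators of the form $P_b$, the first with
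  $b=0$. Thus~\eqref{eq:move} with $\psi_r(x)=\min\{1,|x|/r\}$ gives
  \[
    \int_{|x|>r}\rho_h(t)\dd x\le\int\psi_r\,\rho_0\dd x+\frac{Ncm\,(t+1)}{r}\,,
  \]
  which tends to $0$ as $r\to\infty$. Therefore, on each bounded time
  interval, all the $\rho_h$ take values in a fixed compact subset of
  $\Lp1$. By~\eqref{eq:time}, on such an interval the piecewise affine
  interpolants of the $u^n$ are equi-Lipschitz in $\Lp1$ and lie within
  $O(h)$ of $\rho_h$. The Arzel\`a--Ascoli theorem and a diagonal
  argument give a sequence $h\to0$ along which $\rho_h$ converges in
  $\Lp1$, locally uniformly in time, to some
  $\rho\in\Ck0\left(\R^+;\Lp1(\R^N;[0,R])\right)$. This limit
  satisfies~\eqref{eq:bounds}.

  Set $w_h=\nu+\I(\rho_h)$ and $w=\nu+\I(\rho)$. By \textbf{(I.3)},
  $w_h\to w$ in $\Lp\infty$ and $\dv w_h\to\dv w$ in $\Lp1$, locally
  uniformly in time. Passing to a subsequence, $\rho_h(t,x)$ and
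  $\rho_h(t+h,x)$ both tend to $\rho(t,x)$ almost everywhere.

  \smallskip\noindent\textbf{Entropy inequalities.}
  Take $\varphi$ as in Definition~\ref{def:sol} and put
  $\varphi_h(t)=\varphi((n+1)h)$ for $t\in[nh,(n+1)h[$, $n\ge-1$.
  Multiply~\eqref{eq:ent} for $u=u^n$ by $\varphi((n+1)h)$, integrate
  in $x$ and sum over $n\ge0$. Moving the convolutions on the right
  hand side onto $\varphi$, we obtain
  \begin{align*}
    0\le{}&\int|u^0-k|\,\varphi(0)\dd x
    +\int_0^\infty\!\!\int|\rho_h-k|\,
    \frac{G*\varphi_h(t)-\varphi_h(t-h)}{h}\dd x\dd t
    \\
    &+\int_0^\infty\!\!\int\Big[F(\rho_h,k)\,w_h\cdot(G*\nabla\varphi_h)
    -\sgn\left(\rho_h(t+h)-k\right)q(k)\,(G*\dv w_h)\,\varphi_h\Big]\dd x\dd t\,.
  \end{align*}
  Here $u^0\to\rho_0$ by~\eqref{eq:moll}. Since $G$ is even with second
  moment $O(h^2)$, Taylor's formula gives
  $\norm{G*\varphi_h(t)-\varphi_h(t)}_1=O(h^2)$, uniformly in $t$.
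  Hence, in $\Lp1(\R^+\times\R^N)$,
  \[
    \frac{G*\varphi_h(t)-\varphi_h(t-h)}{h}\to\partial_t\varphi\,,\qquad
    G*\nabla\varphi_h\to\nabla\varphi\,,\qquad
    (G*\dv w_h)\,\varphi_h\to(\dv w)\,\varphi\,.
  \]
  The factors multiplying these three functions are uniformly bounded.
  They converge almost everywhere if the set $\{\rho=k\}$ is
  negligible, which is the case for all but countably many $k$. For
  these $k$ we conclude that $\mathcal{E}(k,\varphi)\ge0$.

  Any other $k$ is the limit of such values $k_j^-\uparrow k$ and
  $k_j^+\downarrow k$. The average of $\sgn(\rho-k_j^-)$ and
  $\sgn(\rho-k_j^+)$ tends pointwise to $\sgn(\rho-k)$, while $q$ and
  $F$ are continuous. By dominated convergence,
  $2\,\mathcal{E}(k,\varphi)=\lim_j\left(\mathcal{E}(k_j^-,\varphi)+\mathcal{E}(k_j^+,\varphi)\right)\ge0$.
\end{proof}

\subsection{Uniqueness and stability}

We need the following inequality. If $u\in\BV(\R^N;[0,R])$, $\Phi$ is
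Lipschitz and $X\in\mathbf{C}_c^1(\R^N;\R^N)$, then
\begin{equation}
  \label{eq:ibp}
  \left|\int\Phi(u)\dv X\dd x\right|\le\Lip(\Phi)\int|X|\dd|Du|\,.
\end{equation}
For smooth $u$, this is an integration by parts. In general, apply it
to $u*\omega$, with $\omega$ an even mollifier, use
$\int|X|\,|\nabla(u*\omega)|\dd x\le\int(|X|*\omega)\dd|Du|$, and let
the support of $\omega$ shrink to the origin.

\begin{lemma}
  \label{lem:doubling}
  For $i=1,2$, let $\rho_i$ be a weak entropy solution on $[0,T]$ for
  $(v_i,\nu_i,\I_i)$, and set $w_i=\nu_i+\I_i(\rho_i)$. Assume that
  $\tv(\rho_1(t))\le\Theta(t)$ with $\Theta$ continuous. Then, in the
  sense of distributions on $]0,T[$,
  \begin{align*}
    \frac{\mathrm{d}}{\mathrm{d}t}\norm{\rho_1-\rho_2}_1
    \le{}&\Theta\left(\norm{q_1'-q_2'}_\infty\norm{w_1}_\infty
      +\norm{q_2'}_\infty\norm{w_1-w_2}_\infty\right)
    \\
    &+\norm{q_1-q_2}_\infty\norm{\dv w_1}_1
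    +\norm{q_2}_\infty\norm{\dv(w_1-w_2)}_1\,.
  \end{align*}
\end{lemma}

\begin{proof}
  By \textbf{(I.1)}, \textbf{(I.3)} and the continuity of $\rho_i$, the
  field $w_i$ is bounded and uniformly continuous on $[0,T]\times\R^N$,
  and $\dv w_i\in\Ck0([0,T];\Lp1)$. Let
  $\vartheta\in\mathbf{C}_c^\infty(\,]0,T[\,;\R^+)$ and let
  $\omega_\varepsilon$ be a standard mollifier on $\R^{1+N}$, with
  $\varepsilon$ small. Set
  $\varphi=\vartheta(t)\,\omega_\varepsilon(t-s,x-y)$. Below, $\rho_1$
  and $w_1$ are evaluated at $(t,x)$, while $\rho_2$ and $w_2$ are
  evaluated at $(s,y)$. We write $\sigma=\sgn(\rho_1-\rho_2)$ and
  $F_i=\sigma\left(q_i(\rho_1)-q_i(\rho_2)\right)$.

  Use the entropy inequality for $\rho_1$ with $k=\rho_2(s,y)$, and the
  one for $\rho_2$ with $k=\rho_1(t,x)$. Integrate each over the two
  remaining variables and add. All the integrals converge absolutely.
  Since $\nabla_y\varphi=-\nabla_x\varphi$, we find
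  \[
    0\le\int\Big[|\rho_1-\rho_2|\,\vartheta'\omega_\varepsilon
    +(F_1w_1-F_2w_2)\cdot\nabla_x\varphi
    +\sigma\left(q_2(\rho_1)\dv w_2-q_1(\rho_2)\dv w_1\right)\varphi\Big],
  \]
  the integral being in $(t,x,s,y)$. As $\varepsilon\to0$, the integral
  of the first term tends to
  $\int\vartheta'(t)\norm{\rho_1(t)-\rho_2(t)}_1\dd t$. Since $w_2$
  does not depend on $x$, the other two terms add up to $A_1+A_2+A_3$,
  where
  \begin{gather*}
    A_1=(F_1-F_2)\dv_x(w_1\varphi)\,,\qquad
    A_2=F_2\dv_x\left((w_1-w_2)\,\varphi\right),
    \\
    A_3=\sigma\left(q_2(\rho_1)\dv w_2-q_1(\rho_1)\dv w_1\right)\varphi\,.
  \end{gather*}

  For fixed $(t,s,y)$, both $F_1-F_2$ and $F_2$ are Lipschitz functions
  of $\rho_1(t,x)$, with constants $\norm{q_1'-q_2'}_\infty$ and
  $\norm{q_2'}_\infty$ respectively. We apply~\eqref{eq:ibp} in $x$ and
  then integrate in $(s,y)$, using $\int\omega_\varepsilon=1$. On the
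  support of $\varphi$ we have
  $|w_1(t,x)-w_2(s,y)|\le\norm{w_1(t)-w_2(t)}_\infty+o(1)$, uniformly
  as $\varepsilon\to0$. Therefore
  \[
    \limsup_{\varepsilon\to0}\int(A_1+A_2)
    \le\int_0^T\vartheta\,\Theta\left(\norm{q_1'-q_2'}_\infty\norm{w_1}_\infty
      +\norm{q_2'}_\infty\norm{w_1-w_2}_\infty\right)\dd t\,.
  \]
  Finally,
  $|A_3|\le\left(\norm{q_1-q_2}_\infty|\dv w_1|+\norm{q_2}_\infty|\dv w_1-\dv w_2|\right)\varphi$.
  By the continuity of translations in $\Lp1$,
  \[
    \limsup_{\varepsilon\to0}\int A_3
    \le\int_0^T\vartheta\left(\norm{q_1-q_2}_\infty\norm{\dv w_1}_1
      +\norm{q_2}_\infty\norm{\dv(w_1-w_2)}_1\right)\dd t\,.
    \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:stab}]
  Existence and~\eqref{eq:bounds} are given by
  Proposition~\ref{prop:conv}. Let $\rho_1$ be the solution constructed
  there for the first set of data, and let $\Theta$ be its
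  bound~\eqref{eq:bounds}. Let $\rho_2$ be \emph{any} weak entropy
  solution for the second set, not assumed to be in $\BV$. Put
  $e(t)=\norm{\rho_1(t)-\rho_2(t)}_1$. We may assume $\delta<\infty$.

  By \textbf{(I.1)}, both $\norm{w_1}_\infty$ and $\norm{\dv w_1}_1$
  are at most
  $\Lambda=\norm{\nu_1}_\infty+\norm{\dv\nu_1}_1+C_I(\norm{\rho_{0,1}}_1)$.
  Writing
  \[
    w_1-w_2=(\nu_1-\nu_2)+\left(\I_1(\rho_1)-\I_2(\rho_1)\right)
    +\left(\I_2(\rho_1)-\I_2(\rho_2)\right),
  \]
  we see from \textbf{(I.3)} that both $\norm{w_1-w_2}_\infty$ and
  $\norm{\dv(w_1-w_2)}_1$ are at most $\delta+K_I\,e$.
  Lemma~\ref{lem:doubling} then gives
  \[
    e'\le\gamma\,(e+\delta)\,,\qquad\mbox{where}\qquad
    \gamma=(1+\Theta)\left(\Lambda+(1+K_I)\norm{q_2}_{\Wp1\infty}\right).
  \]
  Since $e$ is continuous, Gronwall's lemma yields
  $e(t)+\delta\le(e(0)+\delta)\exp\int_0^t\gamma$. This
  is~\eqref{eq:stab} with $C(t)=\exp\left(\int_0^t\gamma\right)-1$.
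  When the two sets of data coincide, $\delta=e(0)=0$ and hence
  $\rho_2=\rho_1$, which proves uniqueness.
\end{proof}

\end{document}
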